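\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}[1]{\mathbf{B}^{#1}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}_F}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inrad}{inrad}

\title{John Ellipsoids of Revolution via Trace Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

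\begin{document}

\begin{abstract}
Ivanov, L\'angi, Nasz\'odi and Sagmeister found John-type conditions
satisfied by a convex body $K$ that has the largest volume among its
positions inside a convex body $L$ with a fixed, or a rotated, axis.
We give a short proof of both conditions. It consists of one trace
inequality and one separation of a point from a compact convex set, and
requires no local analysis at the contact points.

We then derive their containment theorem and their bounds for extremal
ellipsoids of revolution. The inradius bound is a special case of the trace
inequality. The volume bound for non-symmetric bodies, whose original proof
relies on an incorrect lemma, is obtained in a stronger, sharp form.
\end{abstract}

\maketitle

\section{Introduction}

John's theorem \cite{Jo48} describes the \emph{largest volume ellipsoid} in a
convex body through a decomposition of the identity supported on contact
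points. Ivanov, L\'angi, Nasz\'odi and Sagmeister \cite{ILNS} determined what
remains of this decomposition when only \emph{ellipsoids of revolution}
compete, and, more generally, when one convex body is placed in another by an
affine map of a restricted type. The purpose of this note is to give a simpler
proof of their main results.

\subsection{Ellipsoids of revolution}
Throughout, $F$ is a linear subspace of $\R^d$ of dimension $s$.

\begin{dfn}
Let $\HH$ be the linear space of operators on $\R^d$ that map $F$ into itself
and act on $F^\perp$ as multiplication by a scalar. Its invertible elements
are the \emph{$F$-operators}. A set $AK+z$, with $A$ an $F$-operator and
$z\in\R^d$, is a \emph{position of $K$ with axis $F$}. Such positions of the
unit ball $\ball{d}$ are the \emph{ellipsoids of revolution with axis $F$}.
\end{dfn}

\begin{problem}[Ellipsoids with a fixed axis]\label{prob:ell}
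Maximize the volume over the ellipsoids of revolution with axis $F$ that lie
in a given convex body $K$.
\end{problem}

The extreme cases $s=0$ and $s=d$ lead to an inball and to the John ellipsoid.

\subsection{A more general problem}
John's theorem was extended to pairs of bodies by Lewis \cite{L79}, V.~Milman
(see \cite[Theorem~14.5]{TJ89}), Giannopoulos, Perissinaki and Tsolomitis
\cite{GPT01}, Bastero and Romance \cite{BR02}, and Gordon, Litvak, Meyer and
Pajor \cite{GLMP04}. Two restricted versions are posed in \cite{ILNS} for
convex bodies $K,L\subset\R^d$.

\begin{problem}[Fixed axis]\label{prob:fixed}
Maximize the volume over the sets $AK+z\subseteq L$, where $A$ is an
$F$-operator and $z\in\R^d$.
\end{problem}

\begin{problem}[Rotated axis]\label{prob:rot}
Maximize the volume over the sets $RAK+z\subseteq L$, where $R$ is orthogonal,
$A$ is an $F$-operator and $z\in\R^d$.
\end{problem}

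\subsection{Results}
Let $K\subseteq L$ be convex bodies with the origin in the interior of $K$.
A \emph{contact pair} is a pair $(v,p)$ with $v\in\bd K\cap\bd L$,
$p\in\bd K^\circ\cap\bd L^\circ$ and $\iprod{p}{v}=1$. The following two
conditions of optimality are Theorems~1.4 and~1.6 of \cite{ILNS}.

\begin{thm}[Condition for a fixed axis]\label{thm:fixed}
If $K$ itself solves Problem~\ref{prob:fixed}, then some contact pairs
$(v_1,p_1),\dots,(v_m,p_m)$ and weights $\alpha_1,\dots,\alpha_m>0$ satisfy
\begin{gather}
P_F\Big(\sum_i\alpha_i\,p_i\otimes v_i\Big)P_F=P_F;\label{eq:dec}\\
\sum_i\alpha_ip_i=\origin;\label{eq:zero}\\
\tr\Big(\sum_i\alpha_i\,p_i\otimes v_i\Big)=\sum_i\alpha_i=d.\label{eq:trace}
\end{gather}
\end{thm}

\begin{thm}[Condition for a rotated axis]\label{thm:rot}
If $K$ itself solves Problem~\ref{prob:rot}, then some contact pairs and
positive weights satisfy \eqref{eq:dec}--\eqref{eq:trace} together with
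\begin{equation}\label{eq:sym}
\sum_i\alpha_i\,p_i\otimes v_i=\sum_i\alpha_i\,v_i\otimes p_i.
\end{equation}
\end{thm}

The proof in \cite{ILNS} follows the usual scheme, cf.\ \cite{B97}. One starts
from the contact pairs, separates a cone that they generate, and shows by
tangent cones and compactness that a motion pointing inward at every contact
point keeps the whole of $K$ inside $L$. The short proof of Gruber and
Schuster \cite{GS05} for $F=\R^d$ has a corresponding step: the support cone of
an infinite intersection of half-spaces is identified with the intersection of
the active ones. In \cite{GLMP04}, this work is done by John's multiplier rule.

We omit this step altogether. We decompose the identity over \emph{all} pairs
in $K\times L^\circ$, and the trace then shows that only contact pairs occur.
This is the idea of Lewis's trace duality \cite{L79}, which is classical for
origin-symmetric bodies and unrestricted linear maps; see \cite{TJ89}. The
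encoding of an inclusion by linear inequalities in $(A,z)$ appears in
\cite{GS05}. What we add is that trace duality needs neither the symmetry of
the bodies nor a linear space of admissible maps: rotations cause an error of
second order, which a homothety absorbs.

We also prove the geometric consequences, Theorems~1.5 and~1.7 of \cite{ILNS}.

\begin{thm}[Containment]\label{thm:cont}
In the setting of Theorem~\ref{thm:fixed}, let $P_FK\subseteq L\cap F$, as is
the case when $K$ is symmetric about $F$. Then, for some $z$ in the relative
interior of $P_FK$,
\[
P_F(K-z)\subseteq(L-z)\cap F\subseteq-d\,P_F(K-z).
\]
\end{thm}

\begin{thm}[Properties of extremal ellipsoids]\label{thm:ell}
Let $0\le s\le d-1$, let $E$ be an origin-centered solution of
Problem~\ref{prob:ell}, and let $r_E$ be the radius of $E\cap F^\perp$. Then
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:1} $\inrad(K\cap F^\perp)\le\frac{d}{d-s}\,r_E$;
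\item\label{it:2} if $s\ge1$ and $\Delta^s_J$ is a regular simplex
circumscribed about $\ball{s}$, then
\[
\left(\frac{\vol_s(K\cap F)}{\vol_s(E\cap F)}\right)^{1/s}\le
(s+1)^{-\frac{d-s}{2s(d+1)}}\sqrt{\frac{d(d+1)}{s(s+1)}}
\left(\frac{\vol_s\Delta^s_J}{\vol_s\ball{s}}\right)^{1/s};
\]
\item\label{it:3} $E\cap F\subseteq K\cap F\subseteq d\,(E\cap F)$.
\end{enumerate}
For $K=-K$, moreover,
\begin{enumerate}[label={\rm(S\arabic*)}]
\item\label{it:S1} $\inrad(K\cap F^\perp)\le\sqrt{\frac{d}{d-s}}\,r_E$;
\item\label{it:S2} if $s\ge1$, then
\[
\left(\frac{\vol_s(K\cap F)}{\vol_s(E\cap F)}\right)^{1/s}\le
\sqrt{\frac ds}\left(\frac{2^s}{\vol_s\ball{s}}\right)^{1/s};
\]
\item\label{it:S3} $E\cap F\subseteq K\cap F\subseteq\sqrt d\,(E\cap F)$.
\end{enumerate}
\end{thm}

Part \ref{it:2} needs a new argument, because the lemma behind it in
\cite{ILNS} is false (Remark~\ref{rem:false}). We prove the stronger, sharp
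bound
\begin{equation}\label{eq:sharp}
\frac{\vol_s(K\cap F)}{\vol_s(E\cap F)}\le
\frac{(d(d+1))^{s/2}}{s!\,\vol_s\ball{s}}\sqrt{\frac{d+1}{d+1-s}}.
\end{equation}
When $K$ is a regular simplex, \eqref{eq:sharp} is due to Webb \cite{W96} for
$s=d-1$, and to Dirksen \cite[Theorem~4]{D} for all $s$ under an additional
assumption on $F$. We are not aware of an earlier proof of the general case.

Sections~\ref{sec:first} and~\ref{sec:proof} contain the entire proof of
Theorems~\ref{thm:fixed} and~\ref{thm:rot}. Theorem~\ref{thm:cont} is proved in
Section~\ref{sec:cont}, and Theorem~\ref{thm:ell} in Section~\ref{sec:ell}. An
elementary inequality, needed only for \eqref{eq:sharp}, is proved in
Appendix~\ref{sec:app}.

\subsection{Notation}
We write $P_F$ for the orthogonal projection onto $F$, and $p\otimes v$ for the
operator $x\mapsto\iprod{v}{x}p$. Operators carry the inner product
$\iprod{A}{B}=\tr(AB^\top)$, so that
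\[
\iprod{A}{p\otimes v}=\iprod{Av}{p}\quad\text{and}\quad\iprod{A}{\id}=\tr A.
\]
The polar of $L$ is $L^\circ=\{p:\iprod{p}{x}\le1\text{ for all }x\in L\}$. If
$L$ is closed and convex with the origin in its interior, then $L^\circ$ is
compact and $L^{\circ\circ}=L$. The inradius of a set is taken within its
affine hull.

\section{A first-order necessary condition}\label{sec:first}

We treat the two problems at once. Assume that $K$ solves
Problem~\ref{prob:fixed} or Problem~\ref{prob:rot}, and set, respectively,
\[
\VV=\HH\qquad\text{or}\qquad\VV=\HH+\{W:W^\top=-W\}.
\]
In both cases, $\VV$ is a linear space containing $\id$.

\begin{lem}[Trace inequality]\label{lem:trace}
If $A\in\VV$, $z\in\R^d$ and $AK+z\subseteq L$, then $\tr A\le d$.
\end{lem}

\begin{proof}
Write $A=H+W$ with $H\in\HH$ and $W$ skew-symmetric, taking $W=0$ for a fixed
axis. For small $t>0$, the operator $H_t=(1-t)\id+tH$ is an $F$-operator,
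$e^{tW}$ is orthogonal, and
\[
e^{tW}H_t=(1-t)\id+tA+O(t^2).
\]
By convexity, $(1-t)v+t(Av+z)\in L$ for all $v\in K$. As $K$ is bounded and $L$
contains a ball about the origin, there is $c>0$ such that, for small $t>0$,
\[
e^{tW}H_tK+tz\subseteq L+ct^2L=(1+ct^2)L.
\]
Divided by $1+ct^2$, the set on the left is a competitor of $K$. Therefore
\[
1+t(\tr H-d)+O(t^2)=\det H_t\le(1+ct^2)^d=1+O(t^2),
\]
and so $\tr A=\tr H\le d$.
\end{proof}

\section{Proof of Theorems \ref{thm:fixed} and \ref{thm:rot}}\label{sec:proof}

Let $\pi$ be the orthogonal projection of the space of operators onto $\VV$.
The set
\[
X=\conv\big\{(\pi(p\otimes v),\,p):v\in K,\ p\in L^\circ\big\}
\subset\VV\times\R^d
\]
is compact and contains the origin. It also contains $(\id/d,\origin)$.
Otherwise, separation would give $(A,z)\in\VV\times\R^d$ with
\[
\iprod{Av+z}{p}\le1<\frac{\tr A}{d}\qquad
\text{for all }v\in K,\ p\in L^\circ.
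\]
The first inequality means that $AK+z\subseteq L$, so the second contradicts
Lemma~\ref{lem:trace}.

Thus, there are finitely many $v_i\in K$, $p_i\in L^\circ$ and $\alpha_i>0$
such that, with $M=\sum_i\alpha_i\,p_i\otimes v_i$,
\[
\sum_i\alpha_i=d,\qquad\sum_i\alpha_ip_i=\origin,\qquad M-\id\perp\VV.
\]
This includes \eqref{eq:zero}. The rest is read off from the orthogonality.
\begin{itemize}
\item Since $\id\in\VV$, we have $\sum_i\alpha_i\iprod{p_i}{v_i}=\tr M=d$,
which gives \eqref{eq:trace}. But $\iprod{p_i}{v_i}\le1$ and $\sum_i\alpha_i=d$,
so $\iprod{p_i}{v_i}=1$ for every $i$. Hence $v_i$ maximizes
$\iprod{p_i}{\cdot}$ on both $K$ and $L$, and $p_i$ maximizes
$\iprod{\cdot}{v_i}$ on both $L^\circ$ and $K^\circ$. So $(v_i,p_i)$ is a
contact pair.
\item Since $P_FBP_F\in\VV$ for every operator $B$, we have
$P_F(M-\id)P_F=0$, which is \eqref{eq:dec}.
\item For a rotated axis, $\VV$ contains all skew-symmetric operators. So $M$
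is symmetric, which is \eqref{eq:sym}.\qed
\end{itemize}

\section{Containment}\label{sec:cont}

We use the same center as \cite{GLMP04,ILNS}, but there is no need to
transform the contact pairs.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The point $z=\frac1{d+1}\sum_i\alpha_iP_Fv_i$ lies in $\frac d{d+1}P_FK$, and
hence in the relative interior of $P_FK$. The first inclusion is the
hypothesis translated by $-z\in F$. For $x\in L\cap F$, the transpose of
\eqref{eq:dec} gives $x=\sum_i\alpha_i\iprod{p_i}{x}P_Fv_i$. Therefore
\[
(d+1)z-x=\sum_i\alpha_i\big(1-\iprod{p_i}{x}\big)P_Fv_i\in d\,P_FK,
\]
because the coefficients are non-negative and, by \eqref{eq:zero} and
\eqref{eq:trace}, add up to $d$. That is, $x-z\in-d\,P_F(K-z)$.
\end{proof}

\section{Maximal volume ellipsoids of revolution}\label{sec:ell}

\subsection{Contact points on the sphere}
The $F$-operators form a group, and they preserve ratios of volumes in $F$ and
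ratios of lengths in $F^\perp$. In Theorem~\ref{thm:ell} and in
\eqref{eq:sharp}, we may thus assume that $E=\ball{d}$. A contact pair of
$\ball{d}$ and $K$ consists of two equal unit vectors. So
Theorem~\ref{thm:fixed} provides unit vectors $u_i\in K^\circ$ and weights
$\alpha_i>0$ such that the projections $w_i=P_Fu_i$ satisfy
\begin{equation}\label{eq:w}
\sum_i\alpha_i\,w_i\otimes w_i=\id_F,\qquad
\sum_i\alpha_iw_i=\origin,\qquad\sum_i\alpha_i=d.
\end{equation}
Taking the trace gives $\sum_i\alpha_i|w_i|^2=s$. For $x\in K\cap F$ we have
$\iprod{x}{w_i}\le1$, and also $|\iprod{x}{w_i}|\le1$ if $K=-K$.

\subsection{Inradius in \texorpdfstring{$F^\perp$}{F orthogonal}}
\label{sec:inrad}
Let $K\cap F^\perp$ contain a $(d-s)$-dimensional ball of radius $r$, that is,
a set $rP_{F^\perp}\ball{d}+z$. Lemma~\ref{lem:trace} with $A=rP_{F^\perp}$
says that $r(d-s)\le d$, which is \ref{it:1}.

If $K=-K$, we may take $z=\origin$, and then $r|P_{F^\perp}u_i|\le1$ for all
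$i$. As in \cite{ILNS}, this gives
$r^2(d-s)=\sum_i\alpha_ir^2|P_{F^\perp}u_i|^2\le d$, which is \ref{it:S1}.

\subsection{Volume ratio in \texorpdfstring{$F$}{F}}\label{sec:vol}
Let $s\ge1$. We quote Ball's form of the Brascamp--Lieb inequality \cite{B89}.

\begin{lem}\label{lem:BL}
If unit vectors $q_1,\dots,q_m\in\R^n$ and numbers $c_i>0$ satisfy
$\sum_ic_i\,q_i\otimes q_i=\id$, then for all integrable
$f_i\colon\R\to[0,\infty)$,
\[
\int_{\R^n}\prod_if_i(\iprod{q_i}{y})^{c_i}\di y
\le\prod_i\Big(\int_\R f_i\Big)^{c_i}.
\]
\end{lem}

For $K=-K$, the argument is that of \cite{B89,AB}. Discard the indices with
$w_i=\origin$, and take $q_i=w_i/|w_i|$, $c_i=\alpha_i|w_i|^2$, and $f_i$ the
indicator of $[-1/|w_i|,1/|w_i|]$. As $\sum_ic_i=s$, Lemma~\ref{lem:BL} and the
inequality of arithmetic and geometric means give \ref{it:S2}:
\[
\vol_s(K\cap F)\le2^s\prod_i|w_i|^{-c_i}
\le2^s\Big(\frac1s\sum_i\frac{c_i}{|w_i|^2}\Big)^{s/2}
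\le2^s\Big(\frac ds\Big)^{s/2}.
\]

For general $K$, we lift the section to a cone, following Ball \cite{B91}. The
difference from \cite{AB,ILNS} is that we optimize the rates of the exponential
functions used in Lemma~\ref{lem:BL}.

\begin{lem}\label{lem:cone}
Let $q_i$ and $c_i$ be as in Lemma~\ref{lem:BL}, and let
$C=\{y:\iprod{q_i}{y}\ge0\text{ for all }i\}$. If $\xi\in\R^n$ satisfies
$\iprod{q_i}{\xi}\ge1$ for all $i$, then
\[
\int_Ce^{-\iprod{\xi}{y}}\di y\le\frac1{\sqrt{|\xi|^2-n+1}}.
\]
\end{lem}

\begin{proof}
Put $a_i=\iprod{q_i}{\xi}$ and $k=|\xi|^2-n+1$. Since $\sum_ic_i=n$, we have
$\sum_ic_i(a_i^2-1)=k-1$. On the interior of $C$, which contains $\xi$,
consider the function
\[
\iprod{\xi}{y}-\sum_ic_i\ln\iprod{q_i}{y}
=\sum_ic_i\big(a_i\iprod{q_i}{y}-\ln\iprod{q_i}{y}\big).
\]
It tends to $+\infty$ at the boundary and at infinity, so it has a minimum
point $\eta$. With $b_i=\iprod{q_i}{\eta}>0$, the vanishing of the gradient
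reads $\xi=\sum_ic_iq_i/b_i$. Consequently,
$\sum_ic_ia_ib_i=\iprod{\xi}{\eta}=n$, and Lemma~\ref{lem:BL} with
$f_i(t)=e^{-t/b_i}\mathbf{1}_{[0,\infty)}(t)$ gives
\[
\int_Ce^{-\iprod{\xi}{y}}\di y\le\prod_ib_i^{c_i}.
\]

It remains to show that $-2\sum_ic_i\ln b_i\ge\ln k$. If $\eta=\xi$, then
$|\xi|^2=n$, so $k=1$ and $a_i=b_i=1$ for all $i$, and we are done. Otherwise,
write $g=|\xi-\eta|$ as $1/\rho-\rho$ with $0<\rho<1$. Then
\[
|a_i-b_i|\le g\qquad\text{and}\qquad\sum_ic_i(a_i-b_i)^2=g^2.
\]
Apply Lemma~\ref{lem:scalar} to each pair $(a_i,b_i)$, and sum with the weights
$c_i$. The result is
\[
-2\sum_ic_i\ln b_i\ge\rho^2(k-1)+\rho^2-1-2\ln\rho
=k\rho^2-1-\ln\rho^2\ge\ln k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:sharp}]
In $F\times\R$, whose dimension is $n=s+1$, set
\[
y_i=(-\sqrt d\,w_i,1),\qquad q_i=\frac{y_i}{|y_i|},\qquad
c_i=\frac{\alpha_i|y_i|^2}{d},\qquad\xi=(\origin,\sqrt{d+1}).
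\]
Then $\sum_ic_i\,q_i\otimes q_i=\id$ by \eqref{eq:w}, and
$\iprod{q_i}{\xi}\ge1$ because $|y_i|^2\le d+1$. The section of $C$ at height
$t>0$ contains $\frac t{\sqrt d}(K\cap F)\times\{t\}$. By Lemma~\ref{lem:cone},
\[
\frac1{\sqrt{d+1-s}}\ge
\vol_s(K\cap F)\int_0^\infty\Big(\frac t{\sqrt d}\Big)^se^{-t\sqrt{d+1}}\di t
=\frac{s!\,\vol_s(K\cap F)}{d^{s/2}(d+1)^{(s+1)/2}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ell}}
Parts \ref{it:1}, \ref{it:S1} and \ref{it:S2} were proved in
Subsections~\ref{sec:inrad} and~\ref{sec:vol}. Since
$\vol_s\Delta_J^s=s^{s/2}(s+1)^{(s+1)/2}/s!$, the $s$-th power of the
right-hand side of \ref{it:2} equals
\[
\frac{(d(d+1))^{s/2}}{s!\,\vol_s\ball{s}}\,(s+1)^{\theta/2},
\qquad\text{where }\theta=\frac{s+1}{d+1}\le1.
\]
Bernoulli's inequality gives
$(s+1)^{-\theta}=\big(1-\frac s{s+1}\big)^\theta\le1-\frac s{d+1}$, so
\eqref{eq:sharp} implies \ref{it:2}.

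The inclusions follow as for the John ellipsoid. For $x\in K\cap F$,
identities \eqref{eq:w} give
\[
0\le\sum_i\alpha_i\big(1-\iprod{x}{w_i}\big)\big(|x|+\iprod{x}{w_i}\big)
=d|x|-|x|^2,
\]
which proves \ref{it:3}. If $K=-K$, then
$|x|^2=\sum_i\alpha_i\iprod{x}{w_i}^2\le d$, which proves \ref{it:S3}.\qed

\subsection{Tightness of the volume bound}
Let $K=\Delta_J^d$ and $E=\ball{d}$, and let $F$ be spanned by $s$ vertices
$x_1,\dots,x_s$ of $K$. As $|x_i|^2=d^2$ and $\iprod{x_i}{x_j}=-d$ for
$i\ne j$, their Gram determinant is $G=d^s(d+1)^{s-1}(d+1-s)$. The section
$K\cap F$ contains these vertices and the centroid
$-(x_1+\dots+x_s)/(d+1-s)$ of the remaining ones. These $s+1$ points span a
simplex of volume $\frac{d+1}{d+1-s}\sqrt G/s!$, so \eqref{eq:sharp} holds with
equality.

\begin{rem}\label{rem:false}
In \cite{ILNS}, part \ref{it:2} is deduced from Lemma~B.1, which is attributed
there to \cite{AB}. It asserts that
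\[
\prod_ix_i^{\delta_ix_i/2}\le(s+1)^{\frac{s+1}{2(d+1)}}(d+1)^{-1/2}
\]
for numbers $x_i\in[\frac1{d+1},1]$ and $\delta_i\in[0,1]$ with
$\sum_i\delta_ix_i=s+1$ and $\sum_i\delta_i=d+1$. For $d=2$, $s=1$,
$x=(1,1,\frac13,\frac13)$ and $\delta_1=\dots=\delta_4=\frac34$, the left-hand
side is $3^{-1/4}>0.75$, while the right-hand side is $2^{1/3}3^{-1/2}<0.73$.
As shown above, part \ref{it:2} itself is correct.
\end{rem}

\appendix
\section{An elementary inequality for the volume bound}\label{sec:app}

The function $h(t)=t^2-1-2\ln t$ is non-negative and convex on $(0,\infty)$,
and increasing on $[1,\infty)$.

\begin{lem}\label{lem:scalar}
Let $0<\rho<1$, $g=1/\rho-\rho$ and $\mu=h(\rho)/g^2$. If $a\ge1$, $b>0$ and
$|a-b|\le g$, then
\[
2(ab-1-\ln b)\ge\rho^2(a^2-1)+\mu(a-b)^2.
\]
\end{lem}

\begin{proof}
The difference of the two sides is
\[
\Phi(a,b)=(1-\rho^2)(a^2-1)+h(b)-(1+\mu)(a-b)^2.
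\]
If $b>1$, then subtracting $\min\{a,b\}-1$ from both variables does not
increase $\Phi$. So we may assume that $b\le1+g$. As $\Phi$ is concave in $a$
and $1\le a\le b+g$, it suffices to consider $a=b+g$ and $a=1$.

The function $t\mapsto\Phi(t+g,t)$ is convex on $(0,\infty)$. At $t=\rho$,
where $t+g=1/\rho$, its value is $g^2+h(\rho)-(1+\mu)g^2=0$, and its derivative
is $2(1-\rho^2)/\rho+2\rho-2/\rho=0$. Hence $\Phi(b+g,b)\ge0$.

For $a=1$, we have
\[
\Phi(1,b)=2\int_1^b\frac{t-1}{t}\di t-\mu(b-1)^2
\ge\Big(\frac1{1+g}-\mu\Big)(b-1)^2.
\]
Finally, $2\ln(1/\rho)\le2\sinh\ln(1/\rho)=g$ and $1-\rho^2=\rho g$. Thus
$h(\rho)\le(1-\rho)g$, and
\[
\mu\le\frac{1-\rho}{g}=\frac1{1+1/\rho}<\frac1{1+g}.\qedhere
\]
\end{proof}

\end{document}
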